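\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\allowdisplaybreaks

\begin{document}
\title{Finite-time blow-up in energy-conserving models of one-dimensional thermoviscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct smooth solutions of
\[
\left\{\begin{array}{l}
u_{tt}=(\gamma u_{xt}-p)_x,\\[1mm]
c\,\Theta_t=(\kappa\Theta_x)_x+\gamma u_{xt}^2-g\,u_{xt}
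\end{array}\right.
\]
in an unforced, clamped and insulated bar whose temperature $\Theta$ becomes infinite in finite time. This occurs for a material which obeys both laws of thermodynamics, has constant viscosity and conductivity, and has a heat capacity between two positive constants. The initial disturbance can have arbitrarily small energy. For the Kelvin--Voigt system with a thermal stress $f(u_x,\Theta)$ of order $\Theta^\alpha$, we show that $\alpha=\frac32$ separates global regularity from blow-up. We also obtain blow-up in the one-dimensional Navier--Stokes--Fourier equations of a van der Waals gas, for suitable smooth transport coefficients lying between two positive constants.\\[5pt]
{\bf Key words:} thermoviscoelasticity; self-similar blow-up; critical exponent; compressible Navier--Stokes equations\\
{\bf MSC 2020:} 74H35 (primary); 74F05, 35B44, 35C06, 76N06 (secondary)
\end{abstract}

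\section{Introduction}

We study the formation of singularities in the system
\begin{equation}\label{0}
\left\{\begin{array}{l}
u_{tt}=(\gamma u_{xt}-p)_x,\\[1mm]
c\,\Theta_t=(\kappa\Theta_x)_x+\gamma u_{xt}^2-g\,u_{xt}
\end{array}\right.
\end{equation}
for the displacement $u$ and the temperature $\Theta>0$ of a viscous heat-conducting medium. The viscosity $\gamma>0$, the conductivity $\kappa>0$, the heat capacity $c>0$, the pressure $p$ and the coupling coefficient $g$ are functions of $\Theta$ and the strain $w=u_x$. The model is {\em thermodynamically consistent} if
\begin{equation}\label{td}
p=-\psi_w,\qquad c=-\Theta\psi_{\Theta\Theta},\qquad g=\Theta p_\Theta
\end{equation}
with a free energy $\psi(w,\Theta)$. The entropy $\eta=-\psi_\Theta$ and the internal energy $e=\psi+\Theta\eta$ then satisfy
\[
\Big(e+\frac{u_t^2}2\Big)_t=\big(\kappa\Theta_x+(\gamma u_{xt}-p)u_t\big)_x,
\qquad
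\eta_t-\Big(\frac{\kappa\Theta_x}{\Theta}\Big)_x=\frac{\kappa\Theta_x^2}{\Theta^2}+\frac{\gamma u_{xt}^2}{\Theta}.
\]

Without viscosity, derivatives of large solutions can blow up (\cite{DH86}). The question whether viscosity and heat conduction together prevent singularities goes back to Dafermos and Hsiao (\cite{DH}, \cite{D}). Affirmative answers are known for wide classes of solids, including ones with nonconvex free energies (\cite{DH}, \cite{D}, \cite{J}, \cite{RZ}, \cite{Wa}), and for ideal and certain real gases (\cite{KS}, \cite{Kw}). All of these results impose growth or structure conditions on the constitutive functions.

Recent work on temperature hotspots concerns the energy-conserving class
\begin{equation}\label{kv}
\left\{\begin{array}{l}
u_{tt}=(\gamma u_{xt})_x+au_{xx}-\big(f(u_x,\Theta)\big)_x,\\[1mm]
\Theta_t=\Theta_{xx}+\gamma u_{xt}^2-f(u_x,\Theta)u_{xt}
\end{array}\right.
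\end{equation}
with $a>0$ (see \cite{Me} for the modeling). For $f=f(\Theta)$ and viscosities $\gamma(\Theta)$ of small oscillation, Winkler \cite{W} obtained global classical solutions under the assumption
\begin{equation}\label{f}
f|_{\Theta=0}=0,\qquad |f|\le K_f(1+\Theta)^\alpha
\end{equation}
with $\alpha<\frac32$. Meyer \cite{Me} treats bounded concave viscosities when $\alpha<\frac56$.

The closest earlier blow-up result is \cite{Whot}. There, viscosity and stiffness grow superlinearly with $\Theta$, and the model has no energy conservation law. The implosions of compressible viscous fluids found in \cite{MRRS} and \cite{GH} are three-dimensional. We are not aware of an earlier example of blow-up from smooth data in a one-dimensional energy-conserving system \eqref{0} with bounded and uniformly positive $\gamma$, $\kappa$ and $c$.

\medskip\noindent
{\bf Main results.}\quad
We give such examples. Throughout, $\Om=(-L,L)$ with arbitrary $L>0$.

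\begin{defi}\label{hot}
System \eqref{0} {\em admits hotspots of order $\beta>0$} if for all $\Theta_\infty>0$ and $\eps\in(0,L)$ there are $T\in(0,\eps)$, $C>0$ and a solution $(u,\Theta)\in C^\infty(\overline\Om\times[0,T))$ with $u=\Theta_x=0$ on $\partial\Om$ such that
\begin{equation}\label{rate}
\frac1C\,(T-t+x^2)^{-\beta}\le\Theta(x,t)\le C\,(T-t+x^2)^{-\beta}
\end{equation}
and $|u_x|\le\eps$ in $\Om\times[0,T)$, and such that at $t=0$ the functions $u$, $u_t$ and $\Theta-\Theta_\infty$ are supported in $(-\eps,\eps)$ and satisfy $\int_\Om(u_t^2+|\Theta-\Theta_\infty|)\le\eps$.
\end{defi}

Our first result shows that the two laws of thermodynamics do not rule out hotspots, even when the transport coefficients are constant.

\begin{theo}\label{t1}
Let $a>0$, $b\in\R$ and $\kappa\equiv1$, and consider \eqref{0}, \eqref{td} with
\begin{equation}\label{psi}
\psi(w,\Theta)=\frac a2w^2-bw\Theta-\Theta(\ln\Theta-1)-\Theta\,\Psi(w\Theta^m).
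\end{equation}
\begin{itemize}
\item[(i)] There is $\gamma_\star>0$ such that for each constant viscosity $\gamma\in(0,\gamma_\star)$ and all sufficiently large $m$ one can find $\Psi$ with $\Psi'\in C_0^\infty(\R)$ for which $0<\inf c\le\sup c<\infty$, and for which \eqref{0} admits hotspots of order $\frac1{2m+1}$.
\item[(ii)] For every $m>\frac12$ and $\gamma_0>0$, the same conclusion holds with a viscosity $\gamma=\Gamma(w\Theta^m)$ such that $0\le\Gamma-\gamma_0\in C_0^\infty(\R)$.
\end{itemize}
\end{theo}

Outside a thin set $\{|w|\le C\Theta^{-m}\}$, these equations coincide with the classical Kelvin--Voigt model. Their thermal stress $f=p+aw$ satisfies \eqref{f} with $\alpha=m+1$, so that part (ii) covers every $\alpha>\frac32$. Within the class \eqref{kv} this whole range is reached with constant viscosity, and we obtain the critical exponent.

\begin{theo}\label{t2}
Let $a>0$ and $\gamma>0$ be constants.
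\begin{itemize}
\item[(i)] For each $\alpha>\frac32$ there is $f\in C^\infty(\R\times[0,\infty))$ satisfying \eqref{f} such that \eqref{kv} admits hotspots of order $\frac1{2\alpha-1}$.
\item[(ii)] Let $f\in C^\infty(\R\times[0,\infty))$ satisfy \eqref{f} with $\alpha<\frac32$. Then \eqref{kv} with $u=\Theta_x=0$ on $\partial\Om$ has a global smooth solution for all initial data with positive temperature which remain smooth when $u,u_t$ are reflected oddly and $\Theta$ evenly across $\partial\Om$.
\end{itemize}
\end{theo}

Part (ii) is an adaptation of the argument in \cite{W}, included to complete the dichotomy.

The free energies in Theorem \ref{t1} are not convex in $w$. Our last result shows that blow-up is also compatible with a classical equation of state. In mass coordinates, a van der Waals gas with specific volume $w>w_\star$, velocity $v$ and unit heat capacity obeys
\begin{equation}\label{gas}
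\left\{\begin{array}{l}
w_t=v_x,\qquad
v_t+\Big(\dfrac{R\Theta}{w-w_\star}-\dfrac a{w^2}\Big)_x=\Big(\dfrac{\mu v_x}w\Big)_x,\\[3mm]
\Theta_t+\dfrac{R\Theta}{w-w_\star}\,v_x=\Big(\dfrac{\varkappa\Theta_x}w\Big)_x+\dfrac{\mu v_x^2}w .
\end{array}\right.
\end{equation}
For $a=0$, its entropy $\ln e+R\ln(w-w_\star)$ is strictly concave on the whole state space.

\begin{theo}\label{t3}
There is $R_\star>0$ such that for all $R\in(0,R_\star)$, $w_\star>0$ and $a\ge0$ one can find $\mu,\varkappa\in C^\infty((w_\star,\infty)\times(0,\infty))$, both lying between two positive constants, with the following property. For all small $T>0$, \eqref{gas} has a solution in $C^\infty(\overline\Om\times[0,T))$ with $v=\Theta_x=0$ on $\partial\Om$ which satisfies \eqref{rate} with $\beta=R$, as well as
\[
\frac1C\,(T-t+x^2)^{\frac{1-R}2}\le w(x,t)-w_\star\le C\,(T-t+x^2)^{\frac{1-R}2}.
\]
\end{theo}

The constitutive functions in these theorems are constructed for the purpose, and their dependence on $w$ is essential to the proofs. We do not decide whether blow-up occurs for $f=f(\Theta)$, or in \eqref{gas} with constant $\mu$ and $\varkappa$. Nor do we determine the least admissible $m$ in Theorem \ref{t1} (i).

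Our approach is to prescribe a self-similar motion first. If the scale-invariant quantity $\zeta=w\Theta^m$ is strictly monotone in the similarity variable, then the constitutive law can be read off as a function of $\zeta$. Fitting an equation to a singular solution is a known device in regularity theory (see, e.g., \cite{Mo}, \cite{Tao}). The difficulty here is to keep temperature, heat capacity, viscosity and conductivity positive; this is the subject of Sections \ref{s4}--\ref{s6}. In Section \ref{s3} we show that any self-similar profile, stable or not, gives rise to a singular solution of the boundary value problem. That step follows the strategy of finite-dimensional reduction and topological shooting from \cite{BK}, \cite{MZ} and \cite{MRRS}.

\section{Preliminaries}\label{s2}

With $U=(w,v,\Theta)=(u_x,u_t,\Theta)$, system \eqref{0} becomes
\begin{equation}\label{sys}
w_t=v_x,\qquad v_t=(\gamma v_x-p)_x,\qquad c\,\Theta_t=(\kappa\Theta_x)_x+\gamma v_x^2-gv_x .
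\end{equation}
We assume the coefficients to be smooth on $\mathcal O=I\times(0,\infty)$, where $I=\R$ or $I=(0,\infty)$. We call $U$ {\em symmetric} if $w$ and $\Theta$ are even and $v$ is odd. Symmetric solutions on $\T=\R/2L\mathbb Z$ satisfy $v=\Theta_x=0$ at $x=\pm L$.

We use the standard local theory of composite hyperbolic-parabolic systems (\cite{VH}, \cite[Chapter II]{Ka}) in the following form. It requires no sign of $p_w$.

\begin{lem}\label{loc}
For smooth periodic data with $(w,\Theta)\in\mathcal O$, system \eqref{sys} has a unique maximal smooth solution, which depends continuously on the data in $C^\infty$. It extends beyond any finite time up to which $(w,\Theta)$ stays in a compact subset of $\mathcal O$ and $\int\|U_x\|_{L^\infty}^2dt$ is finite.
\end{lem}

The extensibility criterion reflects the estimate $\frac d{dt}\|U\|_{H^N}^2\le C(1+\|U_x\|_{L^\infty}^2)(1+\|U\|_{H^N}^2)$, which follows from one integration by parts and Moser's product inequalities. By uniqueness, symmetry is preserved.

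\medskip
Given $m>\frac12$, we write
\[
\beta=\frac1{2m+1}\in\Big(0,\frac12\Big),\qquad n=m\beta=\frac{1-\beta}2\in\Big(\frac14,\frac12\Big),\qquad \zeta=w\Theta^m .
\]
A law $(\gamma^0,\kappa^0,c^0,p^0,g^0)$ is called {\em homogeneous} if $\gamma^0,\kappa^0,c^0$ are smooth positive functions of $\zeta\in I$, and $p^0,g^0$ are smooth functions of $\zeta$ multiplied by $\Theta^{m+1}$. All laws in our blow-up results will have the form
\begin{equation}\label{law}
\gamma=\varrho(w)\gamma^0,\quad \kappa=\varrho(w)\kappa^0,\quad c=c^0,\quad p=p^0+b\Theta+p_1(w),\quad g=g^0+b\Theta,
\end{equation}
where $b\in\R$ and $\varrho,p_1\in C^\infty(\overline I)$, with $\varrho>0$ and $\varrho(0)=1$.

Let $\jy=(1+y^2)^{1/2}$ and $D=\frac y2\partial_y$. We denote by $\cS^\sigma$ the class of smooth $F$ on $\R$ such that $|\partial_y^jF|\le C_j\jy^{\sigma-j}$ for all $j\ge0$.

\begin{defi}
A {\em profile} of a homogeneous law is a symmetric triple $(Z,V,H)\in\cS^{2n}\times\cS^{-\beta}\times\cS^{-2\beta}$ such that $(\jy^{-2n}Z,\jy^{2\beta}H)$ takes values in a compact subset of $\mathcal O$, and such that
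\begin{equation}\label{ss}
U^*=\big(\tau^nZ(y),\ \tau^{-\beta/2}V(y),\ \tau^{-\beta}H(y)\big),\qquad \tau=T-t,\quad y=\frac x{\sqrt\tau},
\end{equation}
solves \eqref{sys} for this law.
\end{defi}

Along \eqref{ss} we have $\zeta=ZH^m$. Write $p^0=\tau^{n-1}P(y)$ and $\gamma^0=\hat\gamma(y)$. Then the first two equations in \eqref{sys} read
\begin{equation}\label{mech}
(D-n)Z=V',\qquad \Big(D+\frac\beta2\Big)V=S',\qquad S=\hat\gamma V'-P .
\end{equation}
For smooth odd $V$ and $0<n\le\frac12$, the first of these has the unique smooth even solution
\begin{equation}\label{Z}
Z(y)=-\frac{V'(0)}n+2\int_0^1\sigma^{-2n-1}\big(V'(\sigma y)-V'(0)\big)\,d\sigma .
\end{equation}
Since $(y^{-2n}Z)'=2y^{-2n-1}V'$ for $y>0$, it lies in $\cS^{2n}$ whenever $V\in\cS^{-\beta}$.

The temperature will mostly be found from the following lemma, in which $G_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}$.

\begin{lem}\label{ode}
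Let $k>0$ and $\rho(y)=e^{-y^2/4k}$, and let $F\in\cS^{-2\beta-2}$ be even. Then
\[
H(y)=\cG_kF(y):=\int_0^\infty e^{-\beta s}\,\big(G_{k(1-e^{-s})}*F\big)(e^{-s/2}y)\,ds
\]
is an even solution of $(D+\beta)H-kH''=F$ with the following properties.
\begin{itemize}
\item[(a)] $H\in\cS^{-2\beta}$, and $(\beta+\frac j2)\|\partial_y^jH\|_{L^\infty}\le\|\partial_y^jF\|_{L^\infty}$ for all $j\ge0$.
\item[(b)] $k\rho H'=\int_0^y\rho(\beta H-F)$ and $\int_0^\infty\rho(\beta H-F)=0$.
\item[(c)] If $y_0>0$, $H(y_0)>0$ and $F\ge0$ on $[y_0,\infty)$, then $y^{2\beta}H(y)\ge y_0^{2\beta}H(y_0)$ for $y\ge y_0$.
\item[(d)] If $F\in C_0^\infty(\R)$ with $\int_\R F>0$, and $y_0>0$, then $H>0$ on $[0,y_0]$ for large $k$, and $\frac{H'}{yH}\to0$ uniformly on $(0,y_0]$ as $k\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
By Mehler's formula, $\cG_k$ is the resolvent of $k\partial_y^2-D$. Differentiation under the integral gives the bounds in (a), and shows that each $\partial_y^jH$ vanishes at infinity. Put $\sigma=2\beta+j$. The operator $D+\frac\sigma2-k\partial_y^2$ maps $\partial_y^jH$ to $O(y^{-\sigma-2})$, and $y^{-\sigma}-y^{-\sigma-1}$ to $\frac12y^{-\sigma-1}+O(y^{-\sigma-2})$. Hence $\partial_y^jH=O(y^{-\sigma})$ by the maximum principle.

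Part (b) follows from $k(\rho H')'=\rho(\beta H-F)$, and (c) holds because $y^{-2\beta}$ is a subsolution. In (d), dominated convergence shows that, uniformly on $[0,y_0]$,
\[
\sqrt k\,H\to\int_\R F\cdot\int_0^\infty e^{-\beta s}\big(4\pi(1-e^{-s})\big)^{-1/2}ds>0,
\]
while (b) gives $|H'|\le Cy/k$ there.
\end{proof}

We next explain how a law is recovered from a candidate profile. Quotients of odd functions are always extended continuously to $y=0$.

\begin{lem}\label{read}
Let $k,\gamma_0,y_0>0$, and let $(Z,V,H)\in\cS^{2n}\times\cS^{-\beta}\times\cS^{-2\beta}$ be symmetric with $Z(0)\ne0$ and $\inf\jy^{2\beta}H>0$. Assume \eqref{mech} with smooth even $P$ and $\hat\gamma\ge k\gamma_0$. Suppose that $P=0$ for $y\ge y_0$, that $\hat\gamma=k\gamma_0$ for $y\ge y_0$ and near $y=0$, and that $\zeta=ZH^m$ satisfies
\begin{equation}\label{mono}
\zeta'/y>0\ \mbox{ on }[0,y_0]\qquad\mbox{and}\qquad \zeta\ge\zeta(y_0)\ \mbox{ on }[y_0,\infty).
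\end{equation}
In each of the following cases, $(Z,V,H)$ is a profile of a homogeneous law with $I=\R$, $\kappa^0=k$, $\gamma^0=\Gamma(\zeta)$ and $p^0=\Theta^{m+1}\Pi(\zeta)$. Here $\Pi$ and $\Gamma-k\gamma_0\ge0$ belong to $C_0^\infty(\R)$, and $\Gamma$ is constant if $\hat\gamma$ is.
\begin{itemize}
\item[(a)] $Z(0)>0$ and $(D+\beta)H=kH''+SV'$. In this case $c^0=1$, $g^0=p^0$ and $\operatorname{supp}\Pi\subset(0,\infty)$.
\item[(b)] With $q=PZ$ we have $(D+\beta)(H+mq)=kH''+SV'$, $H(0)+mq(0)>0$, and
\begin{equation}\label{cap}
\hat c:=1+\frac{mq}H+\frac{m^2Z\,(q/H)'}{Z'+mZH'/H}>0\qquad\mbox{on }[0,y_0].
\end{equation}
In this case \eqref{td} holds for $\psi^0=-\Theta(\ln\Theta-1)-\Theta\Psi(\zeta)$, where $\Psi'=\Pi$, and $0<\inf c^0\le\sup c^0<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Smooth even functions are smooth functions of $y^2$. By \eqref{mono}, the relations $\Pi(\zeta(y))=P/H^{m+1}$ and $\Gamma(\zeta(y))=\hat\gamma$ therefore define smooth functions on $[\zeta(0),\zeta(y_0)]$. We extend $\Gamma$ by $k\gamma_0$ on both sides, and $\Pi$ by zero to the right. Both relations then hold for all $y$. In case (a) it only remains to extend $\Pi$ to the left with compact support in $(0,\infty)$.

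In case (b), the internal energy and heat capacity of $\psi^0$ are
\[
e^0=\Theta(1+m\zeta\Pi)=\Theta+mp^0w,\qquad c^0=1+m\zeta\Pi+m^2\zeta(\zeta\Pi)_\zeta .
\]
Under \eqref{td}, the third equation in \eqref{sys} is equivalent to $e^0_t=k\Theta_{xx}+(\gamma^0v_x-p^0)v_x$. For \eqref{ss}, this is the assumed identity. Since $\zeta\Pi=q/H$, we also have $c^0(\zeta(y))=\hat c(y)$.

To extend $\Pi$ to $\zeta<\zeta(0)$, put $\xi=|\zeta|^{1/m}$ and $\mathcal E=\xi(1+m\zeta\Pi)$, so that $c^0=d\mathcal E/d\xi$. At $\zeta(0)$, both $\mathcal E$ and $d\mathcal E/d\xi$ are positive. We can thus continue $\mathcal E$ smoothly with positive derivative in such a way that $\mathcal E=\xi$ for small $\xi$ if $\zeta(0)>0$, and for large $\xi$ if $\zeta(0)<0$. The resulting $\Pi$, extended by zero, has compact support. Moreover, $c^0$ is positive and equals $1$ for large $|\zeta|$.
\end{proof}

The substitution $x=\sqrt k\,\tilde x$, with $u$ and $\Theta$ unchanged, divides $\kappa$ and $\gamma$ by $k$ and preserves the form of the laws in (a) and (b). Lemma \ref{read} therefore also yields laws with a profile for which $\kappa^0=1$, and for which $k\gamma_0$ is replaced by $\gamma_0$. We use this without further comment.

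\section{From profiles to singular solutions in bounded intervals}\label{s3}

In this section we fix a homogeneous law with a profile, and a law \eqref{law}. Let $\delta\in(0,\frac L2)$ and $\chi_\delta=\chi(\cdot/2\delta)$, where $\chi\in C_0^\infty((-1,1))$ is even, nonincreasing on $[0,1]$, and equal to $1$ on $[-\frac12,\frac12]$. Given $U_\infty=(w_\infty,0,\Theta_\infty)$ with $(w_\infty,\Theta_\infty)\in\mathcal O$, we define on $\T$
\[
\overline U=\chi_\delta U^*+(1-\chi_\delta)U_\infty .
\]
If $I=\R$, we take $w_\infty=0$ and replace the first component by $\overline w=(\chi_\delta\int_0^xw^*)_x$, which has integral zero.

Let $h_0\in C^\infty(\T)$ be even, equal to $x^2$ for $|x|\le2\delta$, and positive elsewhere. For $\tau\in(0,1]$ we set
\[
d=\sqrt{\tau+h_0(x)},\qquad \omega=(2n,-\beta,-2\beta),\qquad U=\overline U+d^\omega\vp,
\]
where powers act componentwise. We abbreviate $\vp^{(j)}=d^j\partial_x^j\vp$ and $|\vp|_N=\sum_{j\le N}|\vp^{(j)}|$. Since $d$ and $\overline U$ are functions of $(x,\tau)$, no constant below depends on $T$.

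\begin{lem}\label{form}
There is $\eps_0\in(0,1)$ such that for $|\vp|_1\le\eps_0$, system \eqref{sys} takes the form
\begin{equation}\label{phi}
\vp_t=A(x,\tau,\vp)\vp_{xx}+d^{-2}\big\{B(x,\tau,\vp,\vp^{(1)})+\cR(x,\tau)\big\}
\end{equation}
with the following properties.
\begin{itemize}
\item[(a)] $A=\operatorname{diag}(0,A_2,A_3)$ with $A_2,A_3\ge a_0>0$. Moreover, $B(x,\tau,0,0)=0$ and $B_1=n\vp_1+\vp_2^{(1)}-\beta d_x\vp_2$.
\item[(b)] $A$ and $B$ are bounded, together with all their derivatives with respect to $d\partial_x$, $\vp$ and $\vp^{(1)}$. For each $N$ we have $|\cR|_N\le C_Nd^{2n}$.
\item[(c)] For $|x|\le\delta$ we have $(A,B)=(A^0,B^0)+O(d^{2n})$, also after taking these derivatives. Here $A^0$ and $B^0$ depend on $(x,\tau)$ only through $y$, and satisfy (a) and (b) on all of $\R$ with $d^2=\tau+x^2$.
\end{itemize}
\end{lem}

\begin{proof}
Write \eqref{sys} as $U_t=\mathcal F(U,U_x,U_{xx})$, and put
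\[
\mathcal F_\lambda(U_0,U_1,U_2)=\lambda^{2-\omega}\mathcal F(\lambda^\omega U_0,\lambda^{\omega-1}U_1,\lambda^{\omega-2}U_2).
\]
The right-hand side $\mathcal F^0$ of the homogeneous law is invariant under this operation. Hence $\mathcal F_\lambda$ arises from $\mathcal F$ on replacing $\varrho(w)$, $b$ and $p_1(w)$ by $\varrho(\lambda^{2n}w)$, $\lambda^{2n}b$ and $\lambda^{1+\beta}p_1(\lambda^{2n}w)$. It follows that $\mathcal F_\lambda-\mathcal F^0=O(\lambda^{2n})$ on compact sets, also after differentiation with respect to $U_0,U_1,U_2$ and $\lambda\partial_\lambda$. Since $(d^2)_t=-1$,
\[
d^2\vp_t=\mathcal F_d\big(d^{-\omega}U,\,d^{1-\omega}U_x,\,d^{2-\omega}U_{xx}\big)-d^{2-\omega}\overline U_t+\frac\omega2\vp .
\]
We let $\cR$ be the value of the right-hand side for $\vp\equiv0$. For $|x|\le\delta$, each $d^{j-\omega}\partial_x^j\overline U$ is a function of $y$ of class $\cS^0$, and $\overline U=U^*$ solves the homogeneous system. For $|x|\ge\delta$, the function $d$ is bounded below, and all $x$-derivatives of $\overline U$ and $\overline U_t$ are bounded. In both regions the first and third components of $d^{-\omega}\overline U$ range in a compact subset of $\mathcal O$. These facts give (a)--(c).
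\end{proof}

By the {\em linearized system} we mean the linearization at $\vp=0$ of $\vp_t=A^0\vp_{xx}+d^{-2}B^0$ on $\R$, with $d^2=\tau+x^2$. The next lemma controls high derivatives by a zero-order term which lives in a parabolic neighborhood of the singularity.

\begin{lem}\label{gar}
Let $\ell>0$, and let $N$ be sufficiently large. There are $C,\Lambda>0$ and a functional $E$, uniformly equivalent to $\int d^{-\ell}|\vp|_N^2$, such that
\begin{equation}\label{E}
\frac{dE}{dt}\le C\int_{\{d^2\le\Lambda\tau\}}d^{-\ell-2}|\vp|^2+CE^{1/2}\Big(\int d^{-\ell-4}|\cR|_N^2\Big)^{1/2}
\end{equation}
for all smooth solutions of \eqref{phi} on $\T$ with $|\vp|_{N-1}\le\eps_0$. The same holds, with $\cR=0$, for all smooth rapidly decreasing solutions of the linearized system.
\end{lem}

\begin{proof}
We omit the terms containing $\cR$, which are covered by the Cauchy--Schwarz inequality. Let $N\ge3$ and
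\[
M=|\vp_2^{(N)}|+|\vp_3^{(N)}|+|\vp|_{N-1}.
\]
The constant $C_0$ and the symbol $O$ will be independent of $N$, in contrast to $C_N$ and $O_N$. The chain rule and Lemma \ref{form} give, for $i\in\{2,3\}$,
\begin{align*}
d^{N+1}\partial_x^{N-1}\big(A_i\vp_{ixx}+d^{-2}B_i\big)&=A_i\vp_i^{(N+1)}+O(|\vp_1^{(N)}|)+O_N(M),\\
d^{N+2}\partial_x^N\big(d^{-2}B_1\big)&=\vp_2^{(N+1)}+n\vp_1^{(N)}+O_N(M).
\end{align*}
Indeed, in the first line $\vp_1^{(N)}$ occurs only with the coefficient $\partial B_i/\partial\vp_1^{(1)}$. The terms in which no derivative falls on $\vp$ are $O_N(|\vp|_1)$, because $B(x,\tau,0,0)=0$.

We apply $\partial_x^N$ to the system and test by $d^{2N-\ell}\partial_x^N\vp$, integrating by parts once in the last two components. Since $\partial_td^{2N-\ell}=-\frac{2N-\ell}2d^{2N-\ell-2}$, Young's inequality yields
\begin{multline*}
\frac d{dt}\int d^{-\ell}|\vp^{(N)}|^2\le\int d^{-\ell-2}\Big\{-\frac{a_0}2\big(|\vp_2^{(N+1)}|^2+|\vp_3^{(N+1)}|^2\big)\\
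+\Big(C_0-\frac{2N-\ell}2\Big)|\vp_1^{(N)}|^2+C_NM^2\Big\}.
\end{multline*}
We take $N$ so large that $\frac{2N-\ell}2\ge C_0+1$.

For $\Lambda\ge2$, the weight $\vartheta=2-e^{-\Lambda\tau/d^2}\in[1,2]$ satisfies $\vartheta_t\le0$, and $\vartheta_t\le-\frac\Lambda6d^{-2}$ where $d^2\ge\Lambda\tau$. Directly from the system, with $C$ independent of $\Lambda$,
\[
\frac d{dt}\int\vartheta d^{-\ell}|\vp|^2\le-\frac\Lambda6\int_{\{d^2\ge\Lambda\tau\}}d^{-\ell-2}|\vp|^2+C\int d^{-\ell-2}|\vp|_2^2 .
\]
For each component and each $\sigma\in\R$, an integration by parts shows that $J_j=\int d^{\sigma}|\vp_i^{(j)}|^2$ satisfies $J_j\le J_{j-1}^{1/2}(J_{j+1}^{1/2}+CJ_j^{1/2})$. Therefore $J_j\le\eta J_{j+1}+C_{\eta,j}J_0$ for every $\eta>0$.

Now let $E=\int d^{-\ell}(|\vp^{(N)}|^2+\vartheta|\vp|^2)$. The interpolation inequality gives the asserted equivalence. It also allows us to absorb all derivatives on the right-hand sides above, leaving $C\int d^{-\ell-2}|\vp|^2$ with $C$ independent of $\Lambda$. Choosing $\Lambda\ge6C$ gives \eqref{E}.
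\end{proof}

We fix $N$ such that Lemma \ref{gar} applies to both $(\ell,N)=(5,N)$ and $(2,N+2)$. Let $X$ be the completion of the symmetric elements of $C_0^\infty(\R;\R^3)$ in the norm
\[
\|\Phi\|_X^2=\sum_{j\le N}\int_\R\jy^{2j-5}|\partial_y^j\Phi|^2dy .
\]
In the variables $y$ and $s=-\ln\tau$, the linearized system is autonomous, say $\Phi_s=\cL\Phi$. We show that all but finitely many of its modes decay fast enough.

\begin{lem}\label{dich}
The linearized system defines a strongly continuous semigroup $e^{s\cL}$ on $X$. There are $\nu\in(\frac14,n)$, $\eta>0$, a finite-rank projection $\cP$ commuting with the semigroup, and a scalar product on $\cP X$ with norm $|\cdot|_*$, such that
\begin{equation}\label{dic}
\|e^{s\cL}(1-\cP)\|\le Ce^{-(\nu+\eta)s}\quad(s\ge0),\qquad
(\cL z,z)_*\ge(\eta-\nu)|z|_*^2\quad(z\in\cP X).
\end{equation}
Moreover, there is a linear map $\mathcal J:\cP X\to X\cap C_0^\infty$ such that $\cP\mathcal Jz=z$ and $\int_\R\jy^{2n}(\mathcal Jz)_1=0$ for all $z$.
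\end{lem}

\begin{proof}
For $\tau$ in a compact subset of $(0,1]$, the linearized system has smooth coefficients, bounded with all derivatives. It satisfies an $L^2$ energy estimate: the terms containing $\vp_{1x}$ are integrated by parts, and $\vp_{2x},\vp_{3x}$ are absorbed by the dissipation. The same estimate holds for derivatives, and with any weight $\langle x\rangle^\sigma$. Thus data in $C_0^\infty$ have unique smooth rapidly decreasing solutions, and the solution operator is bounded on $X_0=L^2(\jy^{-7}dy)$, locally uniformly in $s$.

For $\ell=5$, the functional $E$ is equivalent to $\tau^{-2}\|\Phi\|_X^2$. Integrating \eqref{E}, we obtain
\[
\|e^{s\cL}\Phi\|_X\le Ce^{-s}\|\Phi\|_X+C(s)\|\Phi\|_{X_0}
\]
with locally bounded $C(s)$. By density this defines the semigroup on $X$.

Hennion's theorem \cite{He} states that if $X$ embeds compactly into $X_0$, and if a bounded operator $\mathcal M$ on $X$ satisfies $\|\mathcal M^j\Phi\|_X\le Cr^j\|\Phi\|_X+C_j\|\Phi\|_{X_0}$ for all $j$, then its essential spectral radius is at most $r$. Our embedding is compact. Hence the spectrum of $e^{\cL}$ in $\{|z|>e^{-1}\}$ consists of isolated eigenvalues of finite algebraic multiplicity. Choose $\nu\in(\frac14,n)$ such that no eigenvalue has modulus $e^{-\nu}$, and let $\cP$ be the spectral projection for $\{|z|>e^{-\nu}\}$. The spectral radius formula and the Jordan form of $\cL|_{\cP X}$ give \eqref{dic}.

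Finally, the functional $\Phi\mapsto\int\jy^{2n}\Phi_1$ on $X\cap C_0^\infty$ is unbounded in the norm of $X$. Its kernel is therefore dense in $X$, and so is mapped by $\cP$ onto $\cP X$.
\end{proof}

The remaining modes can be controlled through the initial data.

\begin{lem}\label{glue}
For each $\eps>0$ and all sufficiently small $T>0$, system \eqref{sys}, \eqref{law} has a smooth symmetric solution $U=\overline U+d^\omega\vp$ on $\T\times[0,T)$ with $|\vp|\le\eps$. At $t=0$, the function $\vp$ is supported in $(-\delta,\delta)$, and $\int_\T(w-\overline w)=0$.
\end{lem}

\begin{proof}
Let $E$ be the functional of Lemma \ref{gar} with $\ell=2$ and order $N+2$. The Sobolev inequality on intervals of length comparable to $d$ gives
\begin{equation}\label{sob}
|\vp|_{N+1}^2\le Cd\,E .
\end{equation}
Fix $E_0\in(0,1)$ such that $E\le E_0$ implies $|\vp|_{N+1}\le\min\{\eps,\eps_0\}$. With a small $\theta>0$ to be chosen, put
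\[
r(\tau)=\theta\,T^{1/4}(\tau/T)^\nu .
\]
Since $n>\frac14$ and $\nu<n$, we have $\sup_{\tau\le T}\tau^n/r(\tau)=T^{n-1/4}/\theta\to0$ as $T\to0$. We may thus assume $\tau^n\le r(\tau)$.

For $z$ in the closed unit ball $\mathbb B$ of $(\cP X,|\cdot|_*)$, consider the solution with
\[
\vp(x,0)=r(T)\,(\mathcal Jz)(x/\sqrt T).
\]
For small $T$, these data have the required support and integral, and $E(0)\le C\theta^2$. Let $\Phi(y,s)=\chi_{\delta/2}(x)\vp(x,t)$. Let $t_z\le T$ be the supremum of all times up to which the solution exists and satisfies
\begin{equation}\label{boot}
E\le E_0\qquad\mbox{and}\qquad|\cP\Phi|_*\le r(\tau).
\end{equation}

{\em Step 1: the forcing.} By Lemma \ref{form}, $\chi_{\delta/2}\vp$ solves the linearized system with an additional source $d^{-2}F$, where $F$ is supported in $\{|x|\le\delta\}$ and
\[
|F|_N\le Cd^{2n}\big(1+|\vp|_{N+2}\big)+C|\vp|_{N+1}|\vp|_{N+2}\le Cd^{2n}+Cd^{1/2}|\vp|_{N+2}.
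\]
Here we used \eqref{sob}, and that $d$ is bounded below where $\chi_{\delta/2}'\ne0$. Thus $\Phi_s=\cL\Phi+\jy^{-2}F$, and since $d^2\ge\tau$,
\begin{equation}\label{forc}
\|\jy^{-2}F\|_X^2\le C\tau^4\int d^{-9}|F|_N^2\,dx\le C\tau^{2n}+C\tau E\le C\tau^{2n}.
\end{equation}

{\em Step 2: improving the bound for $E$.} Duhamel's formula, \eqref{dic} and \eqref{forc} give $\|(1-\cP)\Phi\|_X\le Cr(\tau)$. Hence $\|\Phi\|_X\le Cr(\tau)$ as long as \eqref{boot} holds. For small $T$ we have $\chi_{\delta/2}=1$ on $\{d^2\le\Lambda\tau\}$, so that \eqref{E} implies
\[
\frac{dE}{dt}\le C\tau^{-3/2}r(\tau)^2+C\tau^{n-5/4}.
\]
Both terms are integrable because $\nu,n>\frac14$, and we obtain $E\le C\theta^2+CT^{n-1/4}$. Here $C$ is independent of $\theta$ and $T$. Choosing first $\theta$ and then $T$ small, we achieve $E\le E_0/2$.

{\em Step 3: shooting.} At any time at which \eqref{boot} holds with $|\cP\Phi|_*=r(\tau)$, we infer from \eqref{dic} and \eqref{forc} that for small $T$,
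\begin{equation}\label{tr}
\frac d{ds}\,\frac{|\cP\Phi|_*^2}{r(\tau)^2}\ge2\eta-\frac{C\tau^n}{r(\tau)}>0 .
\end{equation}
Suppose that $t_z<T$ for all $z\in\mathbb B$. By Step 2 and Lemma \ref{loc}, each solution continues beyond $t_z$ with $E<E_0$, so that $|\cP\Phi|_*=r(\tau)$ at $t=t_z$. By \eqref{tr} and continuous dependence, $t_z$ is continuous in $z$ and vanishes on $\partial\mathbb B$. Then $z\mapsto(\cP\Phi/r)|_{t=t_z}$ is a retraction of $\mathbb B$ onto $\partial\mathbb B$, contrary to Brouwer's theorem. (If $\cP=0$, the equality $|\cP\Phi|_*=r$ is itself impossible.) Hence $t_z=T$ for some $z$, and the corresponding solution has the asserted properties.
\end{proof}

For small $\eps$, these solutions satisfy \eqref{rate}. If $I=(0,\infty)$, then $w$ is moreover comparable to $(T-t+x^2)^n$. For solids we draw the following conclusion.

\begin{lem}\label{cor}
If $I=\R$ and the homogeneous law has a profile, then \eqref{0} with \eqref{law} admits hotspots of order $\beta$.
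\end{lem}

\begin{proof}
Take $U$ from Lemma \ref{glue} and put $u=\int_0^xw$. Then $u_t=v$, and $u(\pm L,t)=0$ because $w$ is even with integral zero. With $C$ independent of $\delta$, we have $|\overline w|\le C(\delta^2+T)^n$ and $\int_\Om(\overline v^2+|\overline\Theta-\Theta_\infty|)\le C\delta^{1-2\beta}$. The requirements of Definition \ref{hot} are thus met if we choose first $\delta$, then the number $\eps$ in Lemma \ref{glue}, and finally $T$ sufficiently small.
\end{proof}

\section{Profiles with positive heat capacity. Proof of Theorem \ref{t1}}\label{s4}

The main obstacle is \eqref{cap}. For constant viscosity we first meet this condition in the limit $\beta\to0$. The strain will change sign and have a deep narrow well at the origin. This well releases a large amount of heat, while the negative contribution to the heat capacity stays bounded. Below, $\chi$ is the cut-off function from Section \ref{s3} and $\rho=e^{-y^2/4k}$.

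\begin{lem}\label{lim}
There are $k\ge1$, $\gamma_1>0$ and an even $Z\in C^\infty(\R)$, with $Z(0)<0$ and $Z(y)=y$ for $y\ge1$, such that the following holds for all $\hat\gamma\in[0,\gamma_1)$. If
\[
V=\int_0^y\Big(D-\frac12\Big)Z,\qquad S=-\int_y^\infty DV,\qquad q=Z(\hat\gamma V'-S),
\]
then
\[
\lambda:=-\frac{\int_0^\infty\rho\,Dq}{2\int_0^\infty\rho}>0,
\]
and the function $h:=\frac1{2k\rho}\int_0^y\rho\,(1+\frac{Dq}{2\lambda})$ satisfies
\begin{equation}\label{lim1}
\frac{Z'+hZ}y>0\qquad\mbox{and}\qquad 1+\frac{Zq'}{4\lambda(Z'+hZ)}>0\qquad\mbox{on }[0,2].
\end{equation}
\end{lem}

\begin{proof}
By continuity it suffices to treat $\hat\gamma=0$, where $q=-SZ$. If $Z=y$ for $y\ge1$, then $S$ vanishes there, and an integration by parts gives
\begin{equation}\label{S}
4S(y)=y^2\big(Z(y)-y\big)+3\int_y^1\sigma\big(Z(\sigma)-\sigma\big)\,d\sigma\qquad\mbox{for }y\in[0,1].
\end{equation}
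Fix a smooth even convex $Z_0$ with $Z_0''(0)>0$ and $Z_0=y$ for $y\ge1$. Then $Z_0\ge y$ and $Z_0(0)>0$, so that the corresponding function $S_0$ has $\delta_0:=\frac12S_0(0)>0$. For small $\eps>0$ we set
\[
r=\sqrt{\eps^2+y^2},\qquad Z=Z_0-\frac{\delta_0\chi}r .
\]
Then $Z(0)<0$. By \eqref{S} we have $|S-S_0|\le\delta_0$, so that $S\ge\delta_0/2$ on a neighborhood of $0$ independent of $\eps$.

In what follows, $c_1,C>0$ are independent of $k\ge1$ and of small $\eps$. On $[0,2]$,
\[
|Z|\le\frac Cr,\qquad \frac{c_1y}{r^3}\le Z'\le\frac{Cy}{r^3},\qquad |S|\le C,\qquad |S'|=\frac y4|yZ'-Z|\le\frac{Cy}r .
\]
Consequently, after adjusting the constants,
\begin{equation}\label{q}
q\ge\frac{c_1}r-C,\qquad |q'|\le\frac{Cy}{r^3},\qquad \frac{Zq'}{Z'}=q-\frac{S'Z^2}{Z'}\ge-C .
\end{equation}
Since $\frac13\le(y\rho)'\le1$ on $[0,1]$, we obtain
\[
\lambda=\frac1{4\sqrt{\pi k}}\int_0^1(y\rho)'q\ge\frac{\ln(1/\eps)}{C\sqrt k}.
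\]
Furthermore, $\int_0^y|Dq|\le C\frac yr\ln\frac1\eps$ by \eqref{q}. It follows that $|h|\le\frac{Cy}{r\sqrt k}$, and hence that $|hZ|\le Ck^{-1/2}Z'$ on $[0,2]$.

We fix $k$ so large that $|hZ|\le Z'/2$. This gives the first inequality in \eqref{lim1}. By \eqref{q}, the second expression in \eqref{lim1} is then at least $1-C/\lambda$, which is positive for small $\eps$.
\end{proof}

We now pass to small positive $\beta$.

\begin{lem}\label{pB}
Let $\hat\gamma\in(0,\gamma_1)$ be constant. For all sufficiently small $\beta>0$, the hypotheses of Lemma \ref{read} (b) can be satisfied with $k\gamma_0=\hat\gamma$ and $y_0=1$.
\end{lem}

\begin{proof}
We keep the notation of Lemma \ref{lim}. The function
\[
Y_\beta(y)=\frac{\int_0^\infty\sigma^{\beta-1}e^{-\sigma y-\hat\gamma\sigma^2}d\sigma}{\int_0^\infty\sigma^{\beta-1}e^{-\sigma}d\sigma},\qquad y>0,
\]
solves $(D+\frac\beta2)Y_\beta=\hat\gamma Y_\beta''$. It satisfies $0<Y_\beta\le y^{-\beta}$ and $|\partial_y^jY_\beta|\le C_j\beta y^{-\beta-j}$ for $j\ge1$, and it tends to $1$ locally uniformly as $\beta\to0$. Put
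\[
V_\beta=V\cdot\big(\chi+(1-\chi)Y_\beta(|y|)\big),\qquad
S_\beta=-\int_y^\infty\Big(D+\frac\beta2\Big)V_\beta,\qquad
P_\beta=\hat\gamma V_\beta'-S_\beta,
\]
and define $Z_\beta$ by \eqref{Z}. Then \eqref{mech} holds. Since $V$ is constant on $[1,\infty)$, we have $P_\beta=0$ there. As $\beta\to0$, we have $Z_\beta\to Z$ and $q_\beta:=P_\beta Z_\beta\to q$ in $C^\infty_{loc}(\R)$. Let
\[
F_\beta=S_\beta V_\beta'-m(D+\beta)q_\beta\in\cS^{-2\beta-2},\qquad H=\cG_kF_\beta .
\]
The identity in Lemma \ref{read} (b) then holds.

Since $m\beta\to\frac12$, we have $\beta F_\beta\to-\frac12Dq$ uniformly on $\R$, with all derivatives. By Lemma \ref{ode} (a), each derivative of $\beta H$ of positive order stays bounded. The second identity in Lemma \ref{ode} (b), followed by the first, therefore shows that
\[
\beta^2H\to\lambda\qquad\mbox{and}\qquad \frac{mH'}H=\frac{n\beta H'}{\beta^2H}\to h\qquad\mbox{in }C^\infty([-2,2]).
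\]
In particular, $H>0$ on $[0,2]$ for small $\beta$, $mq_\beta/H\to0$ and $m^2/H\to\frac1{4\lambda}$. Thus $\hat c$ converges uniformly on $[0,2]$ to the second expression in \eqref{lim1}, and $\zeta'/(yH^m)$ converges to the first. This yields \eqref{cap}, the inequality $H(0)+mq_\beta(0)>0$, and $\zeta'/y>0$ on $[0,2]$.

It remains to consider $y\ge2$. There $F_\beta=\hat\gamma V_\beta'^2\ge0$, so that $y^{2\beta}H\ge2^{2\beta}H(2)$ by Lemma \ref{ode} (c). Moreover, $|V_\beta'|\le C\beta/y$ implies $y^{-2n}Z_\beta=2^{-2n}Z_\beta(2)+O(\beta)$. Hence
\[
\zeta(y)=(y^{-2n}Z_\beta)(y^{2\beta}H)^m\ge(1-C\beta)\zeta(2).
\]
We have $\zeta(1)>0$, and $\zeta(2)/\zeta(1)\to\exp\int_1^2(Z'/Z+h)>1$ by \eqref{lim1}. So \eqref{mono} holds for small $\beta$.
\end{proof}

If the viscosity may vary between positive bounds, then no restriction on $\beta$ is needed.

\begin{lem}\label{pC}
For all $m>\frac12$ and $\gamma_0>0$, the hypotheses of Lemma \ref{read} (b) can be satisfied.
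\end{lem}

\begin{proof}
{\em Step 1.} We claim that there are $y_0>4$ and $c_1>0$ such that for each large $\Lambda$ one can find a smooth even $Z>0$ with
\[
\frac{Z'}Z\ge c_1y\ \mbox{ on }[0,y_0],\qquad \frac{Z'}Z\ge\frac\Lambda2\ \mbox{ on }[1,2],\qquad V:=\int_0^y(D-n)Z=0\ \mbox{ on }[y_0,\infty).
\]
Take $Z=\exp\int_0^y j(\sigma)\frac{d\sigma}\sigma$, where $j$ is smooth and even with $j(0)=0$, $j\ge n\min\{y^2,1\}$, $j=\Lambda$ on $[1,2]$, and $j=2n$ on $[y_0,\infty)$. Since $V'=(\frac j2-n)Z$, only the condition $V(y_0)=0$ needs attention. The function $\xi=\frac1{yZ}\int_0^yZ\in(0,1]$ satisfies
\[
y\xi'=1-(1+j)\xi,\qquad 2V=yZ\big(1-(2n+1)\xi\big).
\]
Thus $\xi(2)\le2^{-\Lambda}+\Lambda^{-1}$, and $V(2)>0$ for large $\Lambda$. If $j\ge2n$ on $[2,y_0]$, then $V(y_0)>0$. If instead $j=n$ on $[3,y_0-1]$ and $j\le2n$ afterwards, then
\[
\xi(y_0-1)\ge\frac1{n+1}\Big(1-\frac3{y_0-1}\Big)>\frac1{2n+1}
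\]
for a large $y_0$ independent of $\Lambda$, and hence $V(y_0)<0$. A convex combination of these two choices of $j$ proves the claim.

{\em Step 2.} Fix an even $q_0\in C_0^\infty(\{1<|y|<2\})$ with $0\le q_0\not\equiv0$. The function $F_0=-m(D+\beta)q_0$ has integral $m(\frac12-\beta)\int q_0>0$. By Lemma \ref{ode} (d) we can fix $k$ such that $H_0=\cG_kF_0$ is positive and $m|H_0'|/H_0\le c_1y/2$ on $[0,y_0]$. We then fix $\Lambda$ so large that
\begin{equation}\label{c0}
1+\frac{mq_0}{H_0}+\frac{m^2(q_0/H_0)'}{Z'/Z+mH_0'/H_0}\ge\frac12\qquad\mbox{on }[0,y_0].
\end{equation}
Finally we multiply $Z$ and $V$ by a small $\eps>0$, and define
\[
S=-\int_y^\infty\Big(D+\frac\beta2\Big)V,\qquad \hat\gamma=k\gamma_0+\frac{q_0}{ZV'},\qquad P=\hat\gamma V'-S .
\]
Here $V'>0$ on the support of $q_0$, and the quotient is set to zero elsewhere. Then $q=PZ=q_0+O(\eps^2)$ and $H:=\cG_k(SV'-m(D+\beta)q)=H_0+O(\eps^2)$, with all derivatives.

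For small $\eps$ we thus have $H(0)+mq(0)>0$, the first part of \eqref{mono} holds, and \eqref{c0} gives \eqref{cap}. On $[y_0,\infty)$ we have $P=S=0$, and $y^{-2n}Z$ is constant. Lemma \ref{ode} (c) therefore yields the second part of \eqref{mono} and the lower bound for $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\gamma_\star=\gamma_1/k$ with $\gamma_1$ and $k$ from Lemma \ref{lim}. By Lemma \ref{read} (b), Lemmas \ref{pB} and \ref{pC} provide homogeneous laws with a profile in cases (i) and (ii), respectively. The law generated by \eqref{psi} has the form \eqref{law} with $\varrho=1$ and $p_1=-aw$, so Lemma \ref{cor} applies.
\end{proof}

\section{The critical exponent. Proof of Theorem \ref{t2}}\label{s5}

In \eqref{kv} the heat capacity is fixed, and a compactly supported velocity profile suffices. The condition $\alpha>\frac32$ enters through the sign of the net heat production in \eqref{net}.

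\begin{proof}[Proof of Theorem \ref{t2} (i)]
Let $m=\alpha-1>\frac12$. Choose an odd $V\in C_0^\infty((-1,1))$ such that $V'(0)=\min V'<0$ and $V'''(0)>0$. Define $Z$ by \eqref{Z}, and put $S=-\int_y^\infty(D+\frac\beta2)V$. Then $Z\ge Z(0)>0$, and
\[
DZ=n\big(Z-Z(0)\big)+V'-V'(0).
\]
By \eqref{Z}, the right-hand side is positive for $y>0$, and it is bounded below by a positive multiple of $y^2$ near $0$. Hence $Z'/Z\ge c_1y$ on $[0,1]$ with some $c_1>0$. The function $F=SV'\in C_0^\infty((-1,1))$ satisfies
\begin{equation}\label{net}
\int_\R F=-\int_\R V\Big(D+\frac\beta2\Big)V=\frac{1-2\beta}4\int_\R V^2>0 .
\end{equation}
By Lemma \ref{ode} (d), for large $k$ the function $H=\cG_kF$ is positive and $\zeta'/y>0$ on $[0,1]$. For $y\ge1$ the function $y^{-2n}Z$ is constant, so that Lemma \ref{ode} (c) gives $\zeta\ge\zeta(1)$ and the lower bound for $H$.

Thus Lemma \ref{read} (a) applies with $\hat\gamma=k\gamma$ and $P=\hat\gamma V'-S$. For any $b\in\R$, let
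\[
f(w,\Theta)=b\Theta+\Theta^\alpha\,\Pi(w\Theta^{\alpha-1}).
\]
Since $\Pi\in C_0^\infty((0,\infty))$, this function is smooth on $\R\times[0,\infty)$ and satisfies \eqref{f}. Lemma \ref{cor}, with $\varrho=1$ and $p_1=-aw$, completes the proof.
\end{proof}

For the converse we follow \cite{W} in combining the energy bound with maximal regularity in $L^4$.

\begin{proof}[Proof of Theorem \ref{t2} (ii)]
By reflection we may work with $4L$-periodic functions, with $v$ and $w$ of mean zero. Suppose that the maximal existence time is finite. Conservation of $\int(\frac12v^2+\frac a2w^2+\Theta)$ bounds $\Theta$ in $L^1$. It also bounds the mean-zero primitive $W$ of $v$ in $L^\infty$. With $h=aw-f$ and its spatial mean $\overline h$, we have
\[
W_t=\gamma W_{xx}+h-\overline h .
\]
Maximal $L^4$ regularity for the heat equation bounds $\int_0^t\!\int v_x^4$ by $C+C\int_0^t\!\int(w^4+f^4)$. Since $w_t=v_x$, Gronwall's lemma removes the term $w^4$. Testing the temperature equation by $-\Theta_{xx}$, we arrive at
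\[
\int\Theta_x^2(\cdot,t)+\int_0^t\!\!\int\Theta_{xx}^2+\int_0^t\!\!\int v_x^4\le C+C\int_0^t\!\!\int(1+\Theta)^{4\alpha}.
\]
Now $4\alpha<6$ and $\|\Theta\|_{L^6}^6\le C\|\Theta_{xx}\|_{L^2}^2\|\Theta\|_{L^1}^4+C\|\Theta\|_{L^1}^6$. The left-hand side is therefore bounded, and so are $\Theta$ and $f$.

The identity $(\gamma w-W)_t=\overline h-h$ next bounds $w$. Its derivative
\[
(\gamma w_x-v)_t=(f_w-a)w_x+f_\Theta\Theta_x
\]
bounds $w_x$ in $L^2_tL^\infty_x$, because $v$ and $\Theta_x$ lie in this space. Then $v_t-\gamma v_{xx}=h_x\in L^2_tL^2_x$ gives $v_x\in L^2_tL^\infty_x$. Finally, $|f|\le C\Theta$ on the range of the solution, so the comparison principle bounds $\Theta$ away from zero. This contradicts Lemma \ref{loc}.
\end{proof}

\section{The van der Waals gas. Proof of Theorem \ref{t3}}\label{s6}

The equation of state is now prescribed, and we read off the two transport coefficients instead. Let $I=(0,\infty)$, $c^0=1$ and $p^0=g^0=\beta\Theta/w=\Theta^{m+1}\beta/\zeta$. Writing $\kappa^0=\hat\kappa(y)$ along \eqref{ss}, the profile equations are $(D-n)Z=V'$ and $(D+\frac\beta2)V=S'$, together with
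\begin{equation}\label{gk}
\hat\gamma V'=S+\frac{\beta H}Z,\qquad
\hat\kappa H'=Q:=\int_0^y\big\{(D+\beta)H-SV'\big\}.
\end{equation}
We have to match the signs in \eqref{gk} while keeping $\zeta$ increasing. We begin with a bounded interval, and fix $Y=200$.

\begin{lem}\label{core}
For all small $\beta>0$, these equations have a smooth symmetric solution on $[-2Y,2Y]$ such that $Z$, $H$, $\hat\gamma$, $\hat\kappa$ and $\zeta'/y$ are positive, and such that
\[
S>0,\qquad y^\beta V<-\frac12,\qquad (y^\beta V)'>0,\qquad 0<Q\le\frac C\beta\qquad\mbox{at }y=2Y,
\]
where $C$ is independent of $\beta$.
\end{lem}

\begin{proof}
Let $\delta=Y^{-3}$ and $Z=(1-y^2)^2+\frac\delta2(1+y^2)$ on $[-1,1]$. Then $(Z/y)'<0$ on $(0,1)$, with a simple zero at $y=1$, where $Z/y=\delta$. We extend $Z$ smoothly so that $(Z/y)'>0$ on $(1,2Y]$, and so that $Z/y$ equals $2\delta$ at $Y$ and $3\delta$ at $2Y$. With $s_0\in(0,\frac1{16}]$ to be chosen, let
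\begin{equation}\label{VS}
V=\int_0^y(D-n)Z,\qquad S=-s_0+\int_0^y\Big(D+\frac\beta2\Big)V .
\end{equation}

Consider first $\beta=0$ and $n=\frac12$. Then $V'=\frac{y^2}2(Z/y)'$ and $S'=\frac{y^3}4(Z/y)'$. Direct integration gives $V(1)=-\frac8{15}-\frac\delta6$ and $S(1)=-s_0-\frac18-\frac\delta{32}$. Therefore
\[
V(2Y)\le-\frac8{15}+\frac4Y<-\frac12,\qquad S(2Y)\ge S(1)+\frac14>0,
\]
and $M:=-SZ\le\frac32Y^{-2}$ on $[1,2Y]$.

We fix $s_0$ so small that $M>\frac34s_0Z(0)$ on $[0,1]$. This is possible because the inequality is automatic where $Z>\frac34Z(0)$, while on the rest of $[0,1]$ the function $M$ has a positive lower bound independent of $s_0$. We can then choose a smooth even $q$ such that
\[
q(0)=\frac34s_0Z(0),\qquad q'/y>0\quad\mbox{and}\quad q<2Y^{-2}\quad\mbox{on }[0,2Y],
\]
and such that the only zero of $q-M$ in $[0,2Y]$ is a simple one at $y=1$. Indeed, it suffices to let $q$ pass through $(1,M(1))$ and cross the range $[\min_{[0,1]}M,\frac32Y^{-2}]$ with slope larger than $\max|M'|$. Now $q+SZ$ and $V'$ have the same sign and the same simple zero.

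For small $\beta>0$ we keep $Z$, $q$ and $s_0$, and again use \eqref{VS}. Then $V'$ has exactly one zero in $[0,2Y]$, which is simple and close to $1$. Choose $\lambda_\beta$ such that $\lambda_\beta q+SZ$ vanishes at this point, and note that $\lambda_\beta\to1$ as $\beta\to0$. With $H=\lambda_\beta q/\beta$, the first identity in \eqref{gk} defines a smooth positive $\hat\gamma$.

Next,
\[
Q'=(\lambda_\beta q-SV')+\frac{\lambda_\beta}\beta Dq .
\]
At $y=0$ the bracket tends to $\frac14s_0Z(0)$, so it is positive on a fixed neighborhood of $0$. Outside this neighborhood the last term dominates. Hence $Q'>0$ on $[0,2Y]$, and $\hat\kappa=Q/H'$ is smooth and positive. Finally, $\zeta'/(y\zeta)=(Z'/Z+mq'/q)/y>0$ for large $m$. The inequalities at $2Y$ follow from the above by continuity in $\beta$.
\end{proof}

The temperature increases throughout this interval. To make it decrease farther out, we let the gas expand under the tension $S>0$, which produces heat.

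\begin{lem}\label{pG}
For all small $\beta>0$ there are $\Gamma,K\in C^\infty((0,\infty))$, both lying between two positive constants, such that the homogeneous law $\gamma^0=\Gamma(\zeta)$, $\kappa^0=K(\zeta)$, $c^0=1$, $p^0=g^0=\beta\Theta/w$ has a profile.
\end{lem}

\begin{proof}
We continue the solution from Lemma \ref{core} to $y>2Y$. Let $y_*=\beta^{-2}$, and note that $y_*^\beta\to1$ as $\beta\to0$.

{\em Step 1: velocity and strain.} The function $W=y^\beta V$ satisfies $S'=\frac12y^{1-\beta}W'$. We extend it smoothly to $[2Y,2y_*]$ so that $W'\ge0$, $W(y_*)=-\frac12$, and $W=-\frac14$ near $2y_*$. Then $S>0$ and $V'>y^{-\beta}W'\ge0$ on this interval. On $[y_*,2y_*]$ we have $S\ge\frac12y_*^{1-\beta}(W+\frac12)$, so that for small $\beta$,
\begin{equation}\label{heat}
\int_{y_*}^{2y_*}SV'\ge\frac{2^{-\beta}y_*^{1-2\beta}}{64}\ge\frac{y_*}{100}.
\end{equation}
For $y>2y_*$ we let $yW'=\frac\beta2\,\xi W$, where $\xi\in C_0^\infty((2y_*,\infty);[0,1])$. Then $V'=\beta(\frac\xi2-1)y^{-\beta-1}W>0$ and $S'=\frac\beta4\,\xi y^{-\beta}W\le0$. The total decrease of $S$ is zero for $\xi=0$ and can be made arbitrarily large. By continuity we can choose $\xi$ so that this decrease equals $S(2y_*)$.

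Thus $S\ge0$ and $V'>0$ on $[2Y,\infty)$, and there is $y_1>2y_*$ such that $S=0$ and $V=-v_0y^{-\beta}$ for $y\ge y_1$, with $v_0>0$. We extend $Z$ by $(y^{-2n}Z)'=2y^{-2n-1}V'>0$. For $y\ge y_1$ this gives $Z=y^{2n}(z_0-z_1y^{-2})$ with $z_0,z_1>0$. For any positive continuation of $H$, \eqref{gk} now defines a positive $\hat\gamma$.

{\em Step 2: the temperature on $[2Y,2y_*]$.} We extend $1/\hat\kappa$ by smooth positive functions which are uniformly bounded and tend to zero locally uniformly on $(2Y,2y_*]$. For each of them we solve the linear system
\[
H'=Q/\hat\kappa,\qquad Q'=(D+\beta)H-SV'.
\]
Along this sequence, $H\to H(2Y)$ uniformly, and $H'\to0$ in $L^1$ and locally uniformly on $(2Y,2y_*]$. Also, $Q>0$ on a fixed neighborhood of $2Y$. Since $\beta H(2Y)\le3Y^{-2}$, \eqref{heat} shows that the limit of $Q(2y_*)$ is at most
\[
\frac C\beta+\frac{6y_*}{Y^2}-\frac{y_*}{100},
\]
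which is negative for small $\beta$. We can therefore fix an extension for which $H>0$ and $(D+\beta)H>0$ on $[2Y,2y_*]$, and for which $Q(2y_*)<0$. In particular, $H'(2y_*)<0$.

{\em Step 3: the temperature for $y\ge2y_*$.} Consider all smooth positive continuations of $H$ such that
\[
H'<0<(D+\beta)H\quad\mbox{on }[2y_*,\infty),\qquad \int_{2y_*}^{y_1}(D+\beta)H<|Q(2y_*)|,
\]
and such that $H=y^{-2\beta}(h_1-h_2y^{-2})$ for large $y$, with some $h_1,h_2>0$. These form a convex set. The linear functional $\int_{2y_*}^\infty(D+\beta)H$ takes arbitrarily small positive values on it, as one sees by keeping $y^{2\beta}H$ nearly constant. It also takes arbitrarily large values, obtained by taking $H$ proportional to $y^{-\beta}$ on a long interval beyond $y_1$. Hence we may choose $H$ with
\[
\int_{2y_*}^\infty(D+\beta)H=|Q(2y_*)|+\int_{2y_*}^{y_1}SV'.
\]
Then $Q<0$ on $[2y_*,y_1]$, and $Q=-\int_y^\infty(D+\beta)H<0$ on $[y_1,\infty)$. So $\hat\kappa=Q/H'$ is smooth and positive.

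{\em Step 4: the law.} On $[2Y,\infty)$, both factors in $\zeta=(y^{-2n}Z)(y^{2\beta}H)^m$ have positive derivative. For large $y$ and $\sigma=y^{-2}$, we have $\zeta=(z_0-z_1\sigma)(h_1-h_2\sigma)^m$ and
\[
\hat\gamma=\frac{h_1-h_2\sigma}{v_0(z_0-z_1\sigma)},\qquad
\hat\kappa=\frac{h_2}{(2\beta+1)\big(2\beta h_1-(2\beta+2)h_2\sigma\big)}.
\]
These functions are smooth and positive at $\sigma=0$, where $d\zeta/d\sigma\ne0$. Near $y=0$, all three are smooth functions of $y^2$, and $\zeta''(0)>0$. Thus $\hat\gamma$ and $\hat\kappa$ are smooth positive functions of $\zeta$ on the compact interval $[\zeta(0),z_0h_1^m]\subset(0,\infty)$. We extend them to smooth positive functions $\Gamma$ and $K$ which are constant near $0$ and near $\infty$. The explicit behavior of $Z$, $V$ and $H$ for large $y$ shows that their symmetric extension is a profile.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
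Let $\beta=R$ be so small that Lemma \ref{pG} applies, and set
\[
\mu=w_\star\Gamma\big((w-w_\star)\Theta^m\big),\qquad \varkappa=w_\star K\big((w-w_\star)\Theta^m\big).
\]
In terms of $\tilde w=w-w_\star>0$, system \eqref{gas} is \eqref{sys}, \eqref{law} with
\[
\varrho(\tilde w)=\frac{w_\star}{w_\star+\tilde w},\qquad b=0,\qquad p_1(\tilde w)=-\frac a{(w_\star+\tilde w)^2}.
\]
The assertion follows from Lemma \ref{glue} and the remark after it.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} {\sc Bricmont, J., Kupiainen, A.:} {\it Universality in blow-up for nonlinear heat equations.} Nonlinearity {\bf 7}, 539--575 (1994)
\bibitem{D} {\sc Dafermos, C.M.:} {\it Global smooth solutions to the initial-boundary value problem for the equations of one-dimensional nonlinear thermoviscoelasticity.} SIAM J. Math. Anal. {\bf 13}, 397--408 (1982)
\bibitem{DH} {\sc Dafermos, C.M., Hsiao, L.:} {\it Global smooth thermomechanical processes in one-dimensional nonlinear thermoviscoelasticity.} Nonlinear Anal. {\bf 6}, 435--454 (1982)
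\bibitem{DH86} {\sc Dafermos, C.M., Hsiao, L.:} {\it Development of singularities in solutions of the equations of nonlinear thermoelasticity.} Quart. Appl. Math. {\bf 44}, 463--474 (1986)
\bibitem{GH} {\sc Gu, Y., Huang, X.:} {\it Implosion for the three-dimensional full compressible Navier--Stokes equations.} arXiv:2612.07259
\bibitem{He} {\sc Hennion, H.:} {\it Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens.} Proc. Amer. Math. Soc. {\bf 118}, 627--634 (1993)
\bibitem{J} {\sc Jiang, S.:} {\it Global large solutions to initial boundary value problems in one-dimensional nonlinear thermoviscoelasticity.} Quart. Appl. Math. {\bf 51}, 731--744 (1993)
\bibitem{Ka} {\sc Kawashima, S.:} {\it Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics.} Thesis, Kyoto University (1983)
\bibitem{Kw} {\sc Kawohl, B.:} {\it Global existence of large solutions to initial boundary value problems for a viscous, heat-conducting, one-dimensional real gas.} J. Differential Equations {\bf 58}, 76--103 (1985)
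\bibitem{KS} {\sc Kazhikhov, A.V., Shelukhin, V.V.:} {\it Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas.} J. Appl. Math. Mech. {\bf 41}, 273--282 (1977)
\bibitem{MRRS} {\sc Merle, F., Rapha\"el, P., Rodnianski, I., Szeftel, J.:} {\it On the implosion of a compressible fluid II: Singularity formation.} Ann. of Math. {\bf 196}, 779--889 (2022)
\bibitem{MZ} {\sc Merle, F., Zaag, H.:} {\it Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$.} Duke Math. J. {\bf 86}, 143--195 (1997)
\bibitem{Me} {\sc Meyer, F.:} {\it Global smooth solutions in a one-dimensional thermoviscoelastic model with temperature-dependent parameters.} Electron. J. Qual. Theory Differ. Equ. {\bf 2026}, No. 28, 1--19; arXiv:2602.05621
\bibitem{Mo} {\sc Mooney, C.:} {\it Finite time blowup for parabolic systems in two dimensions.} Arch. Ration. Mech. Anal. {\bf 223}, 1039--1055 (2017)
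\bibitem{RZ} {\sc Racke, R., Zheng, S.:} {\it Global existence and asymptotic behavior in nonlinear thermoviscoelasticity.} J. Differential Equations {\bf 134}, 46--67 (1997)
\bibitem{Tao} {\sc Tao, T.:} {\it Finite-time blowup for a supercritical defocusing nonlinear wave system.} Anal. PDE {\bf 9}, 1999--2030 (2016)
\bibitem{VH} {\sc Vol'pert, A.I., Hudjaev, S.I.:} {\it On the Cauchy problem for composite systems of nonlinear differential equations.} Math. USSR-Sb. {\bf 16}, 517--544 (1972)
\bibitem{Wa} {\sc Watson, S.J.:} {\it Unique global solvability for initial-boundary value problems in one-dimensional nonlinear thermoviscoelasticity.} Arch. Ration. Mech. Anal. {\bf 153}, 1--37 (2000)
\bibitem{W} {\sc Winkler, M.:} {\it Large-data regular solutions in a one-dimensional thermoviscoelastic evolution problem involving temperature-dependent viscosities.} arXiv:2504.20473
\bibitem{Whot} {\sc Winkler, M.:} {\it Hotspot formation driven by temperature-dependent coefficients in one-dimensional thermoviscoelasticity.} arXiv:2602.03997
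\end{thebibliography}

\end{document}
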